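\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{problem}{Problem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Sig}{\boldsymbol{\Sigma}^1_2}
\newcommand{\Pii}{\boldsymbol{\Pi}^1_2}
\newcommand{\rk}{\operatorname{rk}}

\title{No general criterion for testing with\\ eventual almost sure guarantees}
\author{Claude}
\date{Autonomous unpublished manuscript}

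\begin{document}
\maketitle

\begin{abstract}
Which hypotheses can be decided from a growing sample with almost surely finitely many errors? Dembo and Peres (1994) gave a topological criterion for regular densities. We prove that no criterion of this kind holds in general. The problem is $\Sig$-complete, both for $G_\delta$ properties of a distribution on $[0,1]$ under i.i.d.\ sampling and for pairs of Borel classes of stationary ergodic binary processes. Hence the unsolvable problems cannot be characterized by any obstruction described by countable data, such as a Cantor set of models, a sequence of least favorable priors, or an infinite tree. Under i.i.d.\ sampling the same is true for fixed-sample tests, uniformly consistent tests and power-one sequential tests. For dominated classes, in contrast, we exhibit an obstruction that accounts for every failure.
\end{abstract}

\section{Introduction}

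A learner watches a sequence $X_1,X_2,\ldots$ whose law lies in one of two classes, $\cH_0$ or $\cH_1$. After each observation the learner names a class. For which pairs is there a rule that is wrong only finitely often, with probability one, under every law in either class?

Cover~\cite{Co} raised this question for the hypothesis that a mean is rational. Dembo and Peres~\cite{DP} answered it for i.i.d.\ samples from densities that are integrable to some power greater than one. A rule then exists if and only if the two classes are \emph{$F_\sigma$-separable}, that is, contained in disjoint $F_\sigma$ sets for the weak topology. Wu and Santhanam~\cite{WS} weakened the integrability assumption and placed the problem in a general theory of eventually almost sure (e.a.s.) prediction. Nobel~\cite{No} and Ryabko~\cite{Ry12,Ry19} took up the question for stationary ergodic processes. Without regularity assumptions no comparable criterion has been found, as Boeken et al.~\cite{BSGM} recently stressed.

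General necessary and sufficient conditions are known for i.i.d.\ sampling~\cite{LS,Er,WS}. Each of them amounts to asking for a countable list of finite-sample statistics that together solve the problem. The Dembo--Peres criterion does more, because it also says what goes wrong. For Borel hypotheses it fails exactly when the model contains a Cantor set on which the hypotheses look like the rationals and the irrationals (Example~\ref{ex:dp}). The natural goal is therefore to describe the obstructions behind every unsolvable problem. This paper shows that the goal cannot be reached.

\subsection{Summary of results}

By its definition, e.a.s.-predictability has the form ``there is a rule that works for every law''. Statements of this form are called $\Sig$. A description by obstructions would give the negation the same form. We show that every $\Sig$ statement can be encoded as a testing problem, which excludes such a description.

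Theorem~\ref{thm:iid} does this for i.i.d.\ samples on $[0,1]$, with a $G_\delta$ hypothesis tested against its complement. The Borel class is optimal, since a hypothesis that is both $G_\delta$ and $F_\sigma$ is always testable~\cite{DP}. The encoding has the widest possible gap. Within one fixed compact model, either a single observation decides the hypothesis without error, or no rule is even consistent in probability.

Theorem~\ref{thm:erg} does the same for stationary ergodic binary processes, by a different argument. Rules there are functions of finite binary strings, so measurability conventions play no role.

Theorem~\ref{thm:dom} shows that the difficulty is not automatic. For i.i.d.\ classes with a dominating measure there is an explicit obstruction, and the problem is only coanalytic.

Section~\ref{sec:app} draws the consequences. No Polish topology with the usual Borel sets extends the Dembo--Peres theorem to all Borel hypotheses. Neither does any topology at least as fine as setwise convergence. The impossibility also covers the other standard notions of testability.

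\subsection{Related work}

Le Cam and Schwartz~\cite{LS} characterized consistent estimation through a uniformity on product measures. Ermakov~\cite{Er} and Wu and Santhanam~\cite{WS} characterized i.i.d.\ testing through nestings by uniformly testable subclasses. Ramdas~\cite{Ra} characterized power-one tests through countable families of finite-block events. Our results show that the existential quantifier in these statements cannot be removed. Kraft's minimax theorem~\cite{Kr} describes the obstruction to a fixed-sample test for dominated classes. Larsson, Ruf and Ramdas~\cite{LRR} removed domination by admitting finitely additive measures, which are not countable data. Topological criteria do hold for finite-precision tests~\cite{BSGM}, and for testing an ergodic hypothesis against its complement at a prescribed level~\cite{Ry12}.

In learning theory, characterizations by dimensions with \emph{finite} witnesses have been excluded for several problems~\cite{BD,LB}. Our theorems also exclude infinite witnesses, of which the Littlestone trees of~\cite{Bo} are an example. They are proved in ZFC.

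We borrow several ideas. Using $\Sig$-completeness to exclude a list of obstructions is the approach of Todor\v{c}evi\'c and Vidny\'anszky~\cite{TV} to Borel graph coloring, related to earlier work of Adams and Kechris~\cite{AK}. Section~\ref{sec:diag} follows their plan of diagonalizing over problems built from non-dominating sets, with a self-contained proof. Blackwell~\cite{Bl} showed that no Borel function of one binary sequence identifies its limit in probability. Proposition~\ref{prop:cover} develops that phenomenon into a statement about unboundedly many independent copies. Yao~\cite{Ya} stored slowly switching Markov chains in a binary ergodic process to separate weak from strong consistency, and we use the same device. The main new ingredients are the model of Section~\ref{sec:model} and the minimax argument of Section~\ref{sec:erg}.

\section{Problem setup}

Write $\N=\{1,2,\ldots\}$ and $\cC=\{0,1\}^{\N}$. For a Polish space $\cX$, let $\Delta(\cX)$ be the set of Borel probability measures on $\cX$, with the weak topology. A \emph{rule} is a sequence of Borel maps $\Phi_n:\cX^n\to\{0,1\}$.

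We consider two settings. In the \emph{i.i.d.\ setting}, $\cX=[0,1]$ and a process is identified with its marginal $p\in\Delta([0,1])$. In the \emph{ergodic setting}, $\cX=\{0,1\}$ and the laws belong to the set $\cE$ of stationary ergodic processes.

\begin{definition}
A pair of disjoint classes $(\cH_0,\cH_1)$ is \emph{e.a.s.-predictable} if some rule satisfies
\[
p(\Phi_n\neq i\text{ for infinitely many }n)=0\qquad\text{for all }i\in\{0,1\},\ p\in\cH_i .
\]
A rule is \emph{consistent} if $p(\Phi_n\ne i)\to0$ for all such $i$ and $p$.
\end{definition}

The first notion is that of~\cite{WS} for the hypothesis testing loss, and is called discernibility in~\cite{DP}. It implies that a consistent rule exists. Randomization does not help with consistency, since a randomized rule can be replaced by its more likely answer.

A subset of a Polish space is \emph{analytic} if it is a projection of a Borel set, and \emph{coanalytic} if its complement is analytic. It is $\Sig$ if it is a projection of a coanalytic set, and $\Pii$ if its complement is $\Sig$. The standard facts we need are listed as (F1)--(F6) in Appendix~\ref{app}.

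\begin{definition}
A \emph{family of problems} is a pair of disjoint Borel sets $\cH_0,\cH_1$ of pairs $(r,p)$, where $r\in\cC$ and $p$ is a law. Its \emph{solvable set} consists of those $r$ for which the sections $(\cH_{0,r},\cH_{1,r})$ are e.a.s.-predictable.
\end{definition}

\begin{lemma}\label{lem:upper}
In either setting, every solvable set is $\Sig$.
\end{lemma}
\begin{proof}
Rules are Borel subsets of $\bigsqcup_n\cX^n$, so they have codes $c$ as in (F2). By (F3), the statement ``$c$ is a code, and under $p$ its rule almost surely gives the answer $1-i$ only finitely often'' is coanalytic in $(c,p)$. Requiring this for both $i$ and all $p\in\cH_{i,r}$ gives a coanalytic condition on $(r,c)$. Now project along $c$.
\end{proof}

\begin{definition}\label{def:obs}
A family has a \emph{complete obstruction} if there are a Polish space $\mathcal O$ and a coanalytic set $\Psi\subset\cC\times\mathcal O$ such that problem $r$ is unsolvable if and only if $(r,o)\in\Psi$ for some $o\in\mathcal O$.
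\end{definition}

This is what we mean by an obstruction described by countable data. It says precisely that the solvable set is $\Pii$. The notion is generous. The object $o$ may be a sequence of pairs of priors, a compact submodel, an infinite tree, or a strategy for Nature in a game with integer moves and Borel payoff. Checking $o$ may even involve a quantifier over all laws.

\begin{example}\label{ex:dp}
Let $A,B$ be disjoint Borel subsets of a Polish space. By the reduction property of $F_\sigma$ sets, they are $F_\sigma$-separable if and only if each lies in an $F_\sigma$ set missing the other. By the Kechris--Louveau--Woodin theorem~\cite[21.22]{Ke}, this fails exactly when there is a Cantor set $K$ with a dense sequence $(q_n)$ such that $\{q_n\}$ lies in one of the two sets and $K\setminus\{q_n\}$ lies in the other. For sections of a family, this condition is coanalytic in $(r,K,(q_n))$. So any family on which $F_\sigma$-separability in a Polish topology characterizes solvability has a complete obstruction, provided that the topology has the usual Borel sets.
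\end{example}

\paragraph{Trees.} A \emph{tree} is a nonempty set $T$ of finite sequences from $\N$ that is closed under initial segments. Let $[T]\subset\N^{\N}$ be its set of infinite branches. The tree is \emph{well-founded} if $[T]=\emptyset$, and \emph{ill-founded} otherwise. List the finite sequences as $u_1,u_2,\ldots$, each after its proper initial segments, so that $|u_i|<i$. This identifies trees with points of $\cC$.

A map from $\cC^m$ to trees is \emph{causal} if the nodes of length $j$ depend only on the first $j$ bits of each argument. By (F1), every $\Sig$ set $L\subset\cC$ can be written with a causal map $S$ as
\begin{equation}\label{eq:L}
L=\{r: S_{r,a}\text{ is well-founded for some }a\in\cC\}.
\end{equation}
We call such an $a$ a \emph{witness} for $r$. For $x\subset\N$, let $x(j)$ be its $j$th smallest element, with $x(j)=\infty$ if $|x|<j$. We also regard $x$ as a point of $\cC$.

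\section{Complexity of e.a.s.-predictability}

\begin{theorem}\label{thm:iid}
There is a compact set $\cM\subset\Delta([0,1])$ with the following property. For every $\Sig$ set $L\subset\cC$ there is a $G_\delta$ set $\cG\subset\cC\times\cM$ such that, under i.i.d.\ sampling:
\begin{enumerate}
\item If $r\in L$, some Borel set $E\subset[0,1]$ has $p(E)=1$ for all $p\in\cG_r$ and $p(E)=0$ for all $p\in\cM\setminus\cG_r$. Moreover, $\cG_r$ against $\Delta([0,1])\setminus\cG_r$ is e.a.s.-predictable.
\item If $r\notin L$, no rule is consistent for $\cG_r$ against $\cM\setminus\cG_r$.
\item For every $r$, each $p\in\cM$ is carried by a Borel set that is null for all laws on the other side of the partition $\{\cG_r,\cM\setminus\cG_r\}$.
\end{enumerate}
In particular, the solvable sets in the i.i.d.\ setting are exactly the $\Sig$ sets.
\end{theorem}

We first build a model in which a parameter can be read from one observation by a learner who knows where to look, and cannot be learned otherwise. We then make the choice of where to look as hard as finding a witness.

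\subsection{A noisy version of Cover's problem}\label{sec:model}

Let $G_m$ be the group of subsets of $\{1,\ldots,m\}$ under symmetric difference, written additively. Put $Y=\prod_m G_m$. An observation is an array $z\in Y^{\N}$, whose entry in row $j$ and column $m$ is $z_{j,m}\in G_m$. A parameter $x\subset\N$ produces the \emph{signal} $e(x)\in Y^{\N}$ given by
\[
e_{j,m}(x)=\begin{cases}\{x(1),\ldots,x(j)\}&\text{if }x(j)\le m,\\ \emptyset&\text{otherwise.}\end{cases}
\]
The admissible noise laws for row $j$ form the compact set
\[
\cD_j=\{\rho\in\Delta(Y):\rho(w_m\ne\emptyset)\le2^{-j-1}\text{ for all }m\}.
\]
The dependence within a row is unrestricted. For $\rho=(\rho_j)\in\cD=\prod_j\cD_j$, let $p_{x,\rho}$ be the law of $e(x)+W$, where the rows of $W$ are independent with laws $\rho_j$.

The map $(x,\rho)\mapsto p_{x,\rho}$ is continuous. It is also injective: each entry equals its signal value with probability at least $3/4$, which determines $x$ and then $\rho$.

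For $y\in\N^{\N}$ define the decoder
\[
\kappa_y(z)=\bigcap_{i}\bigcup_{j\ge i}z_{j,y(j)}\subset\N ,
\]
which is a Borel function of $(y,z)$.

\begin{lemma}\label{lem:decode}
Under $p_{x,\rho}$, almost surely, $\kappa_y(z)=x$ if $x(j)\le y(j)$ for infinitely many $j$, and $\kappa_y(z)=\emptyset$ otherwise.
\end{lemma}
\begin{proof}
By the Borel--Cantelli lemma, $z_{j,y(j)}=e_{j,y(j)}(x)$ for all large $j$. The latter set is $\{x(1),\ldots,x(j)\}$ when $x(j)\le y(j)$, and is empty otherwise.
\end{proof}

\begin{proposition}\label{prop:cover}
No rule is consistent for $\{p_{x,\rho}:x\text{ finite}\}$ against $\{p_{x,\rho}:x\text{ infinite}\}$.
\end{proposition}

Lower bounds from a pair of priors cannot prove this. Any prior on infinite sets is carried by $\{x:x(j)\le y(j)\text{ for all large }j\}$ for some $y$, and then $\kappa_y$ separates the hypotheses with one observation. We instead choose the noise so that any given Borel statistics behave like continuous ones.

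\begin{lemma}\label{lem:generic}
Let $j,k\in\N$ and let $G\subset Y^k$ be a comeager Borel set. Then $\rho^k(G)=1$ for comeager many $\rho\in\cD_j$.
\end{lemma}
\begin{proof}
Let $U\subset Y^k$ be dense and open, and let $\epsilon>0$. The set $\{\rho:\rho^k(U)>1-\epsilon\}$ is open, and it suffices to show that it is dense in $\cD_j$. Fix $\rho\in\cD_j$ and $m_0\in\N$.

Choose $m_0<m_1<\cdots$ and words $w_i^1,\ldots,w_i^k$ on the columns $I_i=(m_{i-1},m_i]$ such that every $k$-tuple of rows displaying these words on $I_i$ lies in $U$. This is possible because there are only finitely many ways to fill the first $m_{i-1}$ columns of $k$ rows. Treat them one after another, each time prolonging the words by the density of $U$.

Put $\delta=2^{-j-1}$. Let $\rho'$ draw the first $m_0$ columns as $\rho$ does, and fill the blocks $I_i$ independently. On $I_i$ it writes $w_i^l$ with probability $\delta/k$ for each $l\le k$, and empty entries with the remaining probability. Then $\rho'\in\cD_j$.

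Under $(\rho')^k$ the blocks display $(w_i^1,\ldots,w_i^k)$ independently, each with probability at least $(\delta/k)^k$. Hence $(\rho')^k(U)=1$. Finally, $\rho'\to\rho$ as $m_0\to\infty$.
\end{proof}

\begin{lemma}\label{lem:cont}
Let $\mathcal F$ be a countable set of bounded Borel functions, each defined on some power $(Y^{\N})^k$. There is $\rho\in\cD$ such that, for every $g\in\mathcal F$ and every finite $s\subset\N$,
\begin{equation}\label{eq:cont}
\int g\,dp^k_{s\cup\{m\},\rho}\longrightarrow\int g\,dp^k_{s,\rho}\qquad(m\to\infty).
\end{equation}
\end{lemma}
\begin{proof}
Fix $g$ and $s$. The set of $\rho$ satisfying \eqref{eq:cont} is Borel, and it suffices to show that it is comeager.

Let $j=|s|+1$ and $m>\max s$. The signals of $s$ and $s\cup\{m\}$ differ only in row $j$, and only in columns $m$ and beyond. Let $v_m\in Y^k$ consist of $k$ copies of their difference in that row. Then $v_m\to0$.

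Fix $\rho_i$ for $i\ne j$, and integrate out these rows in all $k$ observations. This leaves a bounded Borel function $f$ on $Y^k$, and \eqref{eq:cont} becomes
\[
\int f(w+v_m)\,d\rho_j^k(w)\longrightarrow\int f\,d\rho_j^k .
\]
By (F4) there is a dense $G_\delta$ set $G$ such that $f|_G$ is continuous. On the comeager set $G\cap\bigcap_m(G-v_m)$ we have $f(w+v_m)\to f(w)$. Lemma~\ref{lem:generic} and bounded convergence give \eqref{eq:cont} for comeager many $\rho_j$. The Kuratowski--Ulam theorem (F4) finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cover}]
Suppose that $\Phi$ is consistent, with answer $1$ meaning that $x$ is infinite. By (F5), there is a finer Polish topology $\tau_k$ on $(Y^{\N})^k$, with the same Borel sets, in which $\{\Phi_k=1\}$ is clopen. The space
\[
\Omega=\prod_k\Delta\big((Y^{\N})^k,\tau_k\big)
\]
is Polish. Convergence in it is determined by the integrals of countably many bounded Borel functions. Apply Lemma~\ref{lem:cont} to these functions, and put $\Lambda(x)=(p_{x,\rho}^k)_k\in\Omega$. Then $\Lambda(s\cup\{m\})\to\Lambda(s)$ for every finite $s$.

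Fix a complete metric on $\Omega$. We choose finite sets $s_n$, integers $k_n\ge n$ and open sets $V_n\ni\Lambda(s_n)$ of diameter at most $2^{-n}$, starting from $s_1=\emptyset$ and $V_0=\Omega$. Given $s_n$ with $\Lambda(s_n)\in V_{n-1}$, consistency provides $k_n\ge n$ with $p_{s_n,\rho}^{k_n}(\Phi_{k_n}=1)<1/2$. So we can choose $V_n$ with
\[
\overline{V_n}\subset V_{n-1}\cap\{\mu\in\Omega:\mu_{k_n}(\Phi_{k_n}=1)<1/2\}.
\]
Then let $s_{n+1}=s_n\cup\{m\}$, where $m>\max s_n$ is so large that $\Lambda(s_{n+1})\in V_n$.

The points $\Lambda(s_n)$ converge to some $\mu\in\bigcap_nV_n$. Let $x=\bigcup_ns_n$, an infinite set. In the original weak topology $p^k_{s_n,\rho}\to p^k_{x,\rho}$. Since $\tau_k$ is finer, $\mu=\Lambda(x)$. Thus $p_{x,\rho}^{k_n}(\Phi_{k_n}=1)<1/2$ for all $n$, contrary to consistency.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:iid}}\label{sec:diag}

\paragraph{The model.} We add to the observation a label $c\in\cC$, seen without noise. The space $\cZ=\cC\times Y^{\N}$ is a Cantor set, which we regard as a subset of $[0,1]$. Put $p_{c,x,\rho}=\delta_c\otimes p_{x,\rho}$, and let $\cM$ be the set of these laws. The parametrization is a homeomorphism from the compact space $\cC\times\cC\times\cD$ onto $\cM$.

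For a tree $T$ let
\[
B(T)=\{x\text{ infinite}:\text{ every }y\in[T]\text{ has }x(j)\le y(j)\text{ for infinitely many }j\}.
\]
The relation $x\in B(T)$ is $G_\delta$. Indeed, by K\"onig's lemma an infinite $x$ lies outside $B(T)$ exactly when there is a finite sequence $u$ with the following property: for each $n\ge|u|$, some $v\in T$ of length $n$ extends $u$ and has $v(j)<x(j)$ for $|u|<j\le n$. For fixed $u$ and $n$ this condition is relatively clopen among pairs $(T,x)$ with $x$ infinite.

Let $Q(c,T)$ be the problem of deciding whether $x\in B(T)$ in the model $\{p_{c,x,\rho}\}_{x,\rho}$. It has two properties.
\begin{itemize}
\item[(a)] If $T$ is well-founded, no rule is consistent for $Q(c,T)$.
\item[(b)] If $y\in[T]$, then under each $p_{c,x,\rho}$, almost surely, $\kappa_y(z)\in B(T)$ if and only if $x\in B(T)$.
\end{itemize}
Property (a) is Proposition~\ref{prop:cover}, since $B(T)$ then consists of all infinite sets. For (b), use Lemma~\ref{lem:decode}. If $x\in B(T)$, then $\kappa_y(z)=x$. Otherwise $\kappa_y(z)$ is $x$ or $\emptyset$, and neither lies in $B(T)$.

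\paragraph{The diagonal trees.} Code rules on $\cZ$ by points of $\cC$ as in (F2). Let $F$ be the set of pairs $(c,T)$, with $T$ a tree, such that $c$ is not a code or its rule is not consistent for $Q(c,T)$. Inconsistency means that, for some $x$, $\rho$ and $\epsilon>0$, the error probability exceeds $\epsilon$ at infinitely many sample sizes. So $F$ is analytic by (F2) and (F3). By (F1) there is a causal map $U$ such that
\begin{equation}\label{eq:U}
U_{c,T}\text{ is ill-founded}\iff(c,T)\in F .
\end{equation}

Write $L$ as in \eqref{eq:L}. Call a map between trees \emph{monotone} if it preserves the relation of being a proper initial segment. Consider the pairs $(a,f)$, where $a\in\cC$ and $f$ maps finite sequences to finite sequences. They form a space homeomorphic to $\N^{\N}$, and we identify the two. The condition that $f$ maps $S_{r,a}$ monotonically into $U_{c,T}$ is closed in $(r,c,T,a,f)$. By (F1), the pairs $(a,f)$ satisfying it are the branches of a tree $V_{r,c,T}$, with $V$ causal.

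Whether $u_i\in V_{r,c,T}$ depends only on the first $|u_i|<i$ bits of $r$, $c$ and $T$. Hence the equation $T=V_{r,c,T}$ determines $T$ bit by bit. Its solution $T_{r,c}$ is a tree that depends continuously on $(r,c)$. Writing $U^{r,c}=U_{c,T_{r,c}}$, we have
\begin{equation}\label{eq:fix}
[T_{r,c}]=\{(a,f): f\text{ maps }S_{r,a}\text{ monotonically into }U^{r,c}\}.
\end{equation}
Define the $G_\delta$ set
\[
\cG=\{(r,p_{c,x,\rho}):x\in B(T_{r,c})\}.
\]

Every $T_{r,c}$ is ill-founded. Otherwise (a) gives $(c,T_{r,c})\in F$, so $U^{r,c}$ has a branch by \eqref{eq:U}. Any tree maps monotonically into that branch. Then \eqref{eq:fix} gives $[T_{r,c}]\neq\emptyset$, a contradiction.

\paragraph{Part 3.} Given $p=p_{c,x,\rho}$, take any $y\in[T_{r,c}]$. By (b), one of the sets
\[
\{c\}\times\{z:\kappa_y(z)\in B(T_{r,c})\},\qquad \{c\}\times\{z:\kappa_y(z)\notin B(T_{r,c})\}
\]
carries $p$ and is null for every law on the other side.

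\paragraph{Part 2.} Let $r\notin L$, and let $c$ be the code of an arbitrary rule. Take a branch $(a,f)$ of $T_{r,c}$. The tree $S_{r,a}$ is ill-founded and maps monotonically into $U^{r,c}$, so $U^{r,c}$ is ill-founded. By \eqref{eq:U}, the rule is not consistent for $Q(c,T_{r,c})$. This problem is the restriction of $\cG_r$ against $\cM\setminus\cG_r$ to the laws with label $c$.

\paragraph{Part 1.} For a node $u$ of a tree $W$, let $\rk_W(u)$ be its usual ordinal rank, with value $\infty$ if $u$ lies on a branch. Thus $\rk_W(u)\ge\beta$ if and only if, for each $\gamma<\beta$, some child of $u$ has rank at least $\gamma$. By induction, this is a Borel condition on $W$ for each countable $\beta$. The rank of a tree is the rank of its root. If one tree maps monotonically into another, the second has at least the rank of the first.

Let $r\in L$. Choose a witness $a^*$ for which $S^*=S_{r,a^*}$ has the least possible rank. For each $c$, some $S_{r,a}$ maps monotonically into $U^{r,c}$, because $[T_{r,c}]\ne\emptyset$. By minimality, the rank of $U^{r,c}$ is at least that of $S^*$.

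Define $f_c$ on $S^*$ recursively. It sends the root to the root. It sends a child $s'$ of $s$ to the first child of $f_c(s)$ whose rank in $U^{r,c}$ is at least $\rk_{S^*}(s')$. Such a child exists because, inductively, $f_c(s)$ has rank at least $\rk_{S^*}(s)>\rk_{S^*}(s')$. Outside $S^*$, let $f_c$ take the empty sequence as its value.

Then $y_c=(a^*,f_c)$ is a branch of $T_{r,c}$, and it is a Borel function of $c$. By (b), the Borel set
\[
E=\{(c,z):\kappa_{y_c}(z)\in B(T_{r,c})\}
\]
has the required probabilities.

To test $\cG_r$ against all other distributions, let $\hat p_n$ be the empirical measure and $d$ the L\'evy metric. Answer ``$\cG_r$'' exactly when $X_1\in E$ and $d(\hat p_n,\cM)\le n^{-1/3}$. The Dvoretzky--Kiefer--Wolfowitz inequality gives $d(\hat p_n,p)\le n^{-1/3}$ for all large $n$, almost surely. Since $\cM$ is closed, the second condition eventually holds if $p\in\cM$ and eventually fails otherwise. So the rule errs only finitely often.

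The last sentence of the theorem follows from parts 1 and 2 and Lemma~\ref{lem:upper}. \qed

\begin{remark}\label{rem:meas}
Theorem~\ref{thm:iid} concerns Borel rules, the usual convention in this literature, and its proof depends on that convention. By (F6), a branch of $T_{r,c}$ can always be selected as a universally measurable function of $c$. The next theorem has no such dependence.
\end{remark}

\section{Specialized settings}

\subsection{Stationary ergodic processes}\label{sec:erg}

\begin{theorem}\label{thm:erg}
There is a Borel set $\cH_0\subset\cE$ with the following property. For every $\Sig$ set $L\subset\cC$ there is a Borel set $\cH_1\subset\cC\times(\cE\setminus\cH_0)$ such that:
\begin{enumerate}
\item If $r\in L$, then $(\cH_0,\cH_{1,r})$ is e.a.s.-predictable.
\item If $r\notin L$, no rule is consistent for $(\cH_0,\cH_{1,r})$.
\end{enumerate}
In particular, the solvable sets in the ergodic setting are exactly the $\Sig$ sets.
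\end{theorem}

\paragraph{Registers.} We first store countably many bits in a binary process. Call a position a \emph{slot} with address $i\in\N$ if it is the starred position in an occurrence of
\[
0\,1^{i+1}\,0\star0 .
\]
The other positions of the occurrence form its \emph{frame}.

A slot never lies in a frame. Indeed, a slot has zeros on both sides and a one two places to its left, and no frame position has all three properties. So overwriting slots preserves all frames. It also creates none: the old slots remain slots, so a frame of the new sequence avoids them and was already present.

Let $\mathcal R\subset\cE$ be the Borel set of laws under which every address occurs with positive probability. The \emph{reading} of register $i$ is the bit in the first fully observed slot with address $i$. Under $p\in\mathcal R$ every register is almost surely read. Let $v_i(p)$ be the probability that its reading is $1$. This is a Borel function of $p$.

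Suppose that $Z_t=(Z_{i,t})_{i\in\N}$, $t\in\mathbb Z$, is a stationary process with binary coordinates that is mixing in the sense of ergodic theory. Take independent fair bits, independent of $Z$. Overwrite each slot at time $t$ with $Z_{i,t}$, where $i$ is its address. Countable products and factors of mixing processes are mixing. So the resulting law $p_Z$ lies in $\mathcal R$, and
\begin{equation}\label{eq:read}
v_i(p_Z)=\Pr(Z_{i,0}=1).
\end{equation}

Group the registers into finite \emph{levels}. Level $n$ consists of a \emph{reset} $\mathsf r_n$, a \emph{clock} $\mathsf c_n$, and a \emph{probe} $\mathsf z_t$ for each string $t\in\{0,1\}^n$. A probe $\mathsf z_t$ lies \emph{along} $a\in\cC$ if $t$ is the initial segment $a|n$.

\paragraph{The hypotheses.} Let $\cH_0$ be the set of $p\in\mathcal R$ such that
\begin{equation}\label{eq:H0}
v_{\mathsf r_n}(p)=1\text{ for infinitely many }n,\qquad \sum_nv_{\mathsf z_{a|n}}(p)\le1\text{ for all }a\in\cC .
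\end{equation}
This set is Borel, since the second condition only involves finite partial sums.

Write $L$ as in \eqref{eq:L} and fix $r$. For $a\in\cC$ and an infinite $x\subset\N$, let $\sigma(a,x)$ be the least $j$ such that $S_{r,a}$ has no node $u$ of length $j$ with $u(i)\le x(i)$ for all $i\le j$. Put $\sigma(a,x)=\infty$ if there is no such $j$. By causality, whether $\sigma(a,x)\le j$ depends only on $a|j$ and $x(1),\ldots,x(j)$. By K\"onig's lemma, $\sigma(a,x)$ is finite when $a$ is a witness.

Define a pattern $\zeta^x$ of register values as follows.
\begin{itemize}
\item Every reset is $0$.
\item The clock $\mathsf c_n$ is $1$ exactly when $n\in x$.
\item The probe $\mathsf z_{a|n}$ is $1$ exactly when $j=\sigma(a,x)$ is finite and $n=x(j)$.
\end{itemize}
The last clause is well defined because $x(j)\ge j$. Along each $a$ at most one probe equals $1$.

Let $\cH_{1,r}$ be the set of $p\in\mathcal R$ for which there are $N$ and an infinite $x\subset[N,\infty)$ such that $v_i(p)=\zeta^x_i$ for every register $i$ of level at least $N$. Given $N$, the clocks determine $x$, so this condition is Borel in $(r,p)$. The resets show that $\cH_{1,r}$ is disjoint from $\cH_0$.

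\begin{proof}[Proof of Theorem~\ref{thm:erg}]
\emph{Part 1.} Let $a^*$ be a witness. Consider the longest initial run of levels that have been completely read. Answer $1$ if, within this run, some probe along $a^*$ reads $1$ and no reset of the same or a higher level reads $1$.

Under $p\in\cH_0$, almost surely, infinitely many resets read $1$. By Borel--Cantelli, only finitely many probes along $a^*$ do. So the answer is eventually $0$. Under $p\in\cH_{1,r}$, almost surely, the probe along $a^*$ at level $x(\sigma(a^*,x))\ge N$ reads $1$, and no reset from level $N$ on does. So the answer is eventually $1$.

\medskip
\emph{Part 2.} Let $r\notin L$, and suppose that $\Phi$ is consistent. We build $Z$ in stages so that $p_Z\in\cH_0$ while $\Phi$ errs at arbitrarily large sample sizes.

At stage $m$, a mixing process has already been assigned to the levels below some $N$; initially $N=1$. Put $\epsilon=2^{-m}$. For an infinite $x\subset[N,\infty)$, extend this process by the time-constant pattern $\zeta^x$ on the levels from $N$ on. The resulting law $p^x$ lies in $\cH_{1,r}$. So each such $x$ belongs to
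\[
A_n=\{x:p^x(\Phi_n=1)>0.9\}
\]
for all large $n$.

Choose $h(n)>N$ such that, with probability at least $0.99$, all slots at times $1,\ldots,n$ address levels below $h(n)$. Let $O_n(x)$ be the set of $a\in\cC$ along which $\zeta^x$ has a probe equal to $1$ at a level below $h(n)$. It is a union of cylinders of length $h(n)$.

\medskip
\noindent\textbf{Claim.} \emph{There are $n\ge m$ and a finitely supported probability $w$ on $A_n$ such that}
\begin{equation}\label{eq:cheap}
w\{x:a\in O_n(x)\}\le\epsilon\qquad\text{for all }a\in\cC .
\end{equation}

Suppose not. For each large $n$, consider the finite zero-sum game in which one player picks a set $O_n(x)$ with $x\in A_n$, and the other picks a cylinder of length $h(n)$. The minimax theorem gives $\nu_n\in\Delta(\cC)$ such that
\begin{equation}\label{eq:dual}
\nu_n(O_n(x))>\epsilon\qquad\text{for all }x\in A_n .
\end{equation}
Let $\nu$ be a subsequential limit of the $\nu_n$.

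Since $r\notin L$, every $S_{r,a}$ has a branch. By (F6) we can select a branch $y_a$ that is $\nu$-measurable in $a$. Choose $b(j)$ with $\nu\{a:y_a(j)>b(j)\}\le\epsilon2^{-j-1}$. Whenever $x(i)\ge b(i)$ for all $i\le j$, the clopen set
\[
K_j=\{a:\sigma(a,x)\le j\}
\]
omits every $a$ with $y_a\le b$ coordinatewise. Hence $\nu(K_j)\le\epsilon/2$.

Now construct $x$ recursively, starting with $x(1)=\max\{N,b(1)\}$. Given $x(1),\ldots,x(j)$, the set $K_j$ is determined. Choose $n_j\ge j$ with $\nu_{n_j}(K_j)<\epsilon$, and then take
\[
x(j+1)>\max\{x(j),\,b(j+1),\,h(n_j)\}.
\]
At most $j$ elements of $x$ lie below $h(n_j)$, so $O_{n_j}(x)\subset K_j$. By \eqref{eq:dual}, $x\notin A_{n_j}$ for every $j$. This contradicts the fact that $x\in A_n$ for all large $n$, and proves the claim.

\medskip
Take $n$ and $w$ from the claim. Let $(\xi_t)$ be the stationary Markov chain that at each step redraws its state from $w$ with probability $1/(100n)$, and otherwise stays put. Take it independent of the earlier stages. At time $t$, give the levels in $[N,h(n))$ the values $\zeta^{\xi_t}$. At level $h(n)$, set the reset permanently to $1$ and all other registers to $0$. Begin the next stage with $N=h(n)+1$.

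The stages are independent and mixing, so the final process $Z$ is mixing. By \eqref{eq:read} and \eqref{eq:cheap}, stage $m$ contributes at most $2^{-m}$ to each sum in \eqref{eq:H0}. Each stage also supplies a reset. Thus $p_Z\in\cH_0$.

Finally, consider the sample size $n\ge m$ chosen at stage $m$. With probability at least $0.98$, the chain $\xi$ is constant on $[1,n]$ and only levels below $h(n)$ are addressed during that time. On this event the first $n$ observations coincide with those of the process that holds the pattern $\zeta^{\xi_1}$ from level $N$ on. The law of that process is $\sum_xw(x)p^x$. Hence $p_Z(\Phi_n=1)\ge0.88$. This happens at every stage, contrary to consistency.

The last sentence of the theorem again follows from Lemma~\ref{lem:upper}.
\end{proof}

\subsection{Dominated classes}

We now locate a large range in which obstructions do exist. The argument combines the duality of Kraft~\cite{Kr} with a kernel construction of the kind used by Solecki~\cite{So}.

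Fix a $\sigma$-finite Borel measure $\mu$ on $[0,1]$. Let $\Delta_\mu$ be the Polish space of distributions $p\ll\mu$ under total variation. Say that $\mathcal A\subset\Delta_\mu$ \emph{imitates} $q$ if, for every $k$, the product $q^k$ lies in the total variation closed convex hull of $\{p^k:p\in\mathcal A\}$.

\begin{theorem}\label{thm:dom}
Let $\cH_0,\cH_1\subset\Delta_\mu$ be disjoint, and let $\pi_i:\Theta_i\to\cH_i$ be continuous surjections from Polish spaces. The pair fails to be e.a.s.-predictable if and only if the following holds for some $i$. There is a nonempty closed $K\subset\Theta_i$ such that, for every nonempty relatively open $V\subset K$, the set $\pi_i(V)$ imitates some member of $\cH_{1-i}$.

Consequently, every family of problems within $\Delta_\mu$ has a coanalytic solvable set.
\end{theorem}
\begin{proof}
Suppose that $K$ exists, say for $i=0$, and that $\Phi$ is consistent. The closed sets
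\[
\{\theta\in K:\pi_0(\theta)^k(\Phi_k=1)\le1/3\text{ for all }k\ge n\},\qquad n\in\N,
\]
cover $K$. By the Baire category theorem, one of them contains a nonempty relatively open $V$. A law $q\in\cH_1$ imitated by $\pi_0(V)$ then has $q^k(\Phi_k=1)\le1/3$ for all large $k$, a contradiction.

Conversely, suppose that no such $K$ exists. Call a subset of $\cH_i$ \emph{small} if it is a countable union of sets that imitate no member of $\cH_{1-i}$. Let $O$ be the union of the open subsets of $\Theta_i$ with small image. Its image is small by the Lindel\"of property. If $\Theta_i\setminus O$ were nonempty, it would serve as $K$. So $\cH_i=\bigcup_n\mathcal A_{i,n}$, where no $\mathcal A_{i,n}$ imitates a member of $\cH_{1-i}$.

For each $q\in\cH_{1-i}$, the Hahn--Banach theorem gives $k$ and a Borel $g:[0,1]^k\to[0,1]$ with
\[
\int g\,dq^k>\sup_{p\in\mathcal A_{i,n}}\int g\,dp^k .
\]
This inequality is an open condition on $q$, so countably many pairs $(k_l,g_l)$ serve all $i$, $n$ and $q$. Put $\Gamma(p)=(\int g_l\,dp^{k_l})_l\in[0,1]^{\N}$, and let $d$ metrize the product topology. The closure $C_{i,m}$ of $\Gamma(\bigcup_{n\le m}\mathcal A_{i,n})$ misses $\Gamma(\cH_{1-i})$. Hence the sets
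\[
\mathcal P_{i,n}=\{p\in\cH_i:\ \Gamma(p)\in C_{i,m}\text{ and }d(\Gamma(p),C_{1-i,m})\ge1/n\text{ for some }m\le n\}
\]
increase to $\cH_i$. Since the $C_{i,m}$ increase with $m$, the sets $\Gamma(\mathcal P_{0,n})$ and $\Gamma(\mathcal P_{1,n})$ are at distance at least $1/n$.

Block averages estimate $\Gamma(p)$ uniformly in $p$. So some fixed sample size $N_n$ distinguishes $\mathcal P_{0,n}$ from $\mathcal P_{1,n}$ with error at most $2^{-n}$, and we may take $N_n$ increasing. As in the nesting theorem of~\cite{WS}, keep the $n$th answer from time $N_n$ until time $N_{n+1}$. By Borel--Cantelli this rule errs only finitely often.

For the last assertion, note that the weak and total variation topologies have the same Borel sets on $\Delta_\mu$. So each Borel set $\cH_i\subset\cC\times\Delta_\mu$ is a continuous image of a closed subset of $\N^{\N}$. Let $\Theta_i$ be the preimage of $\{r\}\times\Delta_\mu$, and specify $K$ by a dense sequence $(\theta_l)$. Imitation is unaffected by taking closures. The condition on $K$ therefore reads: for all $n$ and $m$, some $q\in\cH_{1-i,r}$ is imitated by $\{\pi_i(\theta_l):\theta_l|m=\theta_n|m\}$. Imitation by a sequence is a Borel relation, since rational convex combinations suffice. So the set of unsolvable $r$ is analytic.
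\end{proof}

\section{Applications}\label{sec:app}

Fix a $\Sig$ set $L$ that is not $\Pii$, as provided by (F1).

\subsection{Topological criteria}

\begin{corollary}\label{cor:top}
In both the i.i.d.\ and the ergodic setting, there is a family of problems with no complete obstruction. Moreover, e.a.s.-predictability of Borel hypotheses is not equivalent to $F_\sigma$-separability in any of the following topologies:
\begin{enumerate}
\item in either setting, a Polish topology on the set of laws with the usual Borel sets;
\item in the i.i.d.\ setting, a topology that makes $p\mapsto p(E)$ continuous for every Borel set $E$.
\end{enumerate}
\end{corollary}
\begin{proof}
By Theorems~\ref{thm:iid} and~\ref{thm:erg}, $L$ is a solvable set in each setting. A complete obstruction would make it $\Pii$. Item 1 then follows from Example~\ref{ex:dp}.

A topology as in item 2 is finer than the weak topology, so $\cM$ is closed in it. Take $r\notin L$. By Theorem~\ref{thm:iid}(3), both $\cG_r$ and $\cM\setminus\cG_r$ are relatively open in $\cM$. They are therefore disjoint closed sets, and yet they admit no consistent rule.
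\end{proof}

Item 2 includes setwise convergence, the topology of Le Cam and Schwartz~\cite{LS}, and total variation, about which Wu and Santhanam~\cite[Appendix A.1]{WS} ask.

All our problems are instances of the general prediction framework of~\cite{WS}. So no condition with a complete obstruction can close the gap between the necessary and the sufficient nesting conditions given there.

\subsection{Other notions of testability}

Definition~\ref{def:obs} makes sense for any notion of solvability.

\begin{corollary}\label{cor:other}
On the i.i.d.\ family $(\cG_r,\cM\setminus\cG_r)$ associated with $L$, none of the following notions has a complete obstruction:
\begin{enumerate}
\item existence of a test on a fixed number of observations whose worst-case power exceeds its size;
\item existence of a uniformly consistent rule;
\item existence of a sequential test with level $\alpha\in(0,1)$ and power one;
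\item e.a.s.-learnability in the sense of~\cite{WS};
\item existence of a consistent estimator of the functional $1\{p\in\cG_r\}$.
\end{enumerate}
\end{corollary}
\begin{proof}
Each notion holds when one observation separates the hypotheses without error. Each also yields a consistent rule. For item 1, repeat the test on disjoint blocks. For item 3, run the test for $k$ steps on each of $k$ disjoint blocks, and reject if more than a fraction $(1+\alpha)/2$ of the runs reject. Item 4 implies e.a.s.-predictability~\cite[Section 5]{WS}, and items 2 and 5 are immediate. By Theorem~\ref{thm:iid}, each notion therefore holds exactly when $r\in L$.
\end{proof}

Larsson, Ruf and Ramdas~\cite{LRR} show that a test with worst-case power above its size fails to exist exactly when the weak$^*$ closed convex hulls of the hypotheses share a finitely additive measure. Item 1 shows that, for Borel tests, this measure cannot be replaced by any kind of countable data in the sense of Definition~\ref{def:obs}.

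\section{Conclusion}

Testing with finitely many errors is as complex as its definition allows, for i.i.d.\ samples and for ergodic binary processes. Criteria in the style of Dembo and Peres must therefore restrict the model or the rules, and Theorem~\ref{thm:dom} shows that domination is a sufficient restriction. Two natural cases are not settled by our constructions.

\begin{problem}
What is the complexity of e.a.s.-predictability for i.i.d.\ samples when universally measurable rules are allowed (see Remark~\ref{rem:meas})?
\end{problem}

\begin{problem}
Does Theorem~\ref{thm:erg} remain true when the two hypotheses are required to partition $\cE$?
\end{problem}

\appendix
\section{Technical lemmas}\label{app}

The following standard results are used without proof. Numbers refer to Kechris~\cite{Ke}. All spaces are Polish.

\begin{itemize}
\item[(F1)] Every closed subset of $\cC^m\times\N^{\N}$ has the form $\{(a,y):y\in[S_a]\}$ for a causal map $S$. Every analytic subset of $\cC^m$ has the form $\{a:S_a\text{ is ill-founded}\}$ for a causal map $S$ (Sections 2 and 25). Every $\Sig$ subset of $\cC$ is the projection of a coanalytic subset of $\cC^2$, and some $\Sig$ subset of $\cC$ is not $\Pii$ (Section 37).

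\item[(F2)] For each space $\cX$ there are a coanalytic set $D\subset\cC$ of \emph{codes}, an analytic set $A\subset\cC\times\cX$ and a coanalytic set $A'\subset\cC\times\cX$ with the following properties. For $c\in D$ we have $A_c=A'_c$, and these sections are exactly the Borel subsets of $\cX$ (35.5).

\item[(F3)] If $A\subset\cC\times\cX$ is analytic, then $\{(c,p,t):p(A_c)>t\}$ is analytic in $\cC\times\Delta(\cX)\times\mathbb R$ (29.26).

\item[(F4)] A real Borel function has a continuous restriction to some dense $G_\delta$ set (8.38). A Borel subset of a product of two spaces is comeager if all its vertical sections are comeager (8.41).

\item[(F5)] Any Borel set is clopen in some finer Polish topology with the same Borel sets (13.1). The space $\Delta(\cX)$ is Polish, and its topology is generated by the integrals of countably many bounded continuous functions (17.19, 17.23).

\item[(F6)] An analytic subset of a product whose vertical sections are all nonempty contains the graph of a universally measurable function (18.1, 21.10).
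\end{itemize}

\end{document}
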